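\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,hyperref}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\up}[1]{\lceil #1\rceil_\Lambda}

\title{Weighted Matroid Intersection: Linear Query Complexity\\ and Semi-Streaming in $O(\sqrt{\log n}/\eps)$ Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
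\maketitle

\begin{abstract}
We study $(1-\eps)$-approximation algorithms for weighted matroid intersection on $n$ elements, where $r$ is the largest size of a common independent set.

Our main result is a randomized semi-streaming algorithm that makes $O(\eps^{-1}\sqrt{\log n/\log\log n})$ passes. The bounds known so far were $O(\eps^{-2})$ and $O(\eps^{-1}\log n)$, and the new bound improves on the state of the art even for unweighted bipartite matching. The algorithm combines iterative reweighting with a strictly convex variant of the dual problem.

We also give a deterministic auction that makes $O(\eps^{-2})$ passes and uses $O(r)$ space for arbitrary weights. This answers a question of Huang and Kobayashi, who proved these bounds for unit weights. Offline, the same auction makes $O(n/\eps^2)$ independence queries, which is optimal for fixed $\eps$.
\end{abstract}

\section{Introduction}

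An instance of weighted matroid intersection consists of two matroids $\M_1=(E,\I_1)$ and $\M_2=(E,\I_2)$ and a positive weight $w(e)$ for each $e\in E$. The task is to find a set of maximum weight in $\I_1\cap\I_2$. Edmonds~\cite{Edm70} solved the problem in polynomial time, and it contains bipartite matching as a special case. We write $n=|E|$, and $r$ for the largest size of a set in $\I_1\cap\I_2$.

The matroids are accessed through \emph{independence oracles}, which tell whether a given set is independent. Some earlier algorithms use the stronger \emph{rank oracles}. We consider two resources: the number of oracle queries, and the number of passes when $E$ arrives as a stream.

\subsection{Previous Work}

\paragraph{Fast Approximation Algorithms.}
Table~\ref{tab:q} lists the known bounds closest to ours. Blikstad and Tu~\cite{BT25} gave the first near-linear bound for independence queries, using randomization. Huang and Kobayashi~\cite{HK26} obtained a deterministic near-linear bound for unit weights, and Terao~\cite{Ter26} extended their auction to general weights. None of these bounds is linear in $n$ for all $r$, even for fixed $\eps$.

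\begin{table}[ht]
\centering
\caption{Query complexity of $(1-\eps)$-approximation. $\tilde O$ hides powers of $\log n$.}\label{tab:q}
\begin{tabular}{lcccc}
\toprule
Algorithm & \#Queries & Oracle & Weighted & Det./Rand.\\
\midrule
Chakrabarty et al.~\cite{CLSSW19} & $O(n\log n/\eps)$ & Rank & no & Det.\\
Quanrud~\cite{Qua24} & $\tilde O(n/\eps+r^{3/2}/\eps^4)$ & Ind. & yes & Rand.\\
Blikstad--Tu~\cite{BT25} & $O(n^2/(r\eps^2))$ & Ind. & no & Det.\\
 & $\tilde O(n/\eps+r/\eps^5)$ & Ind. & no & Rand.\\
Huang--Kobayashi~\cite{HK26} & $O(n\log n/\eps)$ & Rank & yes & Det.\\
 & $O(n\log r/\eps^2)$ & Ind. & no & Det.\\
Terao~\cite{Ter26} & $O(n\log^2 n/\eps^2)$ & Ind. & yes & Det.\\
\textbf{Theorem~\ref{thm:linear}} & $O(n/\eps^2)$ & Ind. & yes & Det.\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Streaming Model.}
A \emph{semi-streaming} algorithm reads $E$ several times, in an adversarial order, and has memory nearly linear in $r$. The known pass bounds are of two kinds; see Table~\ref{tab:s}. Quanrud's sampling algorithm~\cite{Qua24} makes $O(\log n/\eps)$ passes. The auction of Huang and Kobayashi~\cite{HK26} makes $O(1/\eps^2)$ passes for unit weights.

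For general weights, Huang and Kobayashi apply a reduction of Dudeja and Grilnberger~\cite{DG26}. The space then becomes exponential in $1/\eps$ and depends on the ratio $\Delta$ of the largest to the smallest weight, and they ask for a direct treatment. Terao's auction~\cite{Ter26} is direct, but it runs for $O(\eps^{-2}+\eps^{-1}\log r)$ rounds, which is not constant. It is stated as an offline algorithm, and the table lists what results from streaming its rounds as in~\cite{HK26}.

\begin{table}[ht]
\centering
\caption{Semi-streaming $(1-\eps)$-approximation algorithms.}\label{tab:s}
\begin{tabular}{lcccc}
\toprule
Algorithm & Passes & Space & Weighted & Det./Rand.\\
\midrule
Quanrud~\cite{Qua24} & $O(\eps^{-1}\log n)$ & $O(r\eps^{-1}\log^2 n)$ & yes & Rand.\\
Huang--Kobayashi~\cite{HK26} & $O(\eps^{-2})$ & $O(r)$ & no & Det.\\
\quad with~\cite{DG26} & $O(\eps^{-2})$ & $O(r\lceil 1/\eps\rceil^{1/\eps}\log\Delta)$ & yes & Det.\\
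Terao~\cite{Ter26} & $O(\eps^{-2}+\eps^{-1}\log r)$ & $O(r)$ & yes & Det.\\
\textbf{Theorem~\ref{thm:const}} & $O(\eps^{-2})$ & $O(r)$ & yes & Det.\\
\textbf{Corollary~\ref{cor:sqrt}} & $O\big(\eps^{-1}\sqrt{\log n/\log\log n}\big)$ & $O(r\eps^{-1}\log^{3/2}n)$ & yes & Rand.\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions}

Throughout, $0<\eps\le 1/2$. Our first result removes the logarithmic factors from the query complexity.

\begin{theorem}\label{thm:linear}
Weighted matroid intersection has a deterministic $(1-\eps)$-approximation algorithm that makes $O(n/\eps^2)$ independence queries.
\end{theorem}

The dependence on $n$ is optimal. Indeed, if all elements but one are loops, then only queries on singletons give information.

The same algorithm runs on a stream. It extends the streaming theorem of~\cite{HK26} to arbitrary weights with no loss in passes or space.

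\begin{theorem}\label{thm:const}
Weighted matroid intersection has a deterministic $(1-\eps)$-approximation streaming algorithm with $O(\eps^{-2})$ passes, $O(r)$ space, and $O(n\eps^{-2}\log(1/\eps))$ independence queries.
\end{theorem}

Our main result shows that the two kinds of pass bounds are not the end of the story.

\begin{theorem}\label{thm:sqrt}
Let $2\le D\le n$. Weighted matroid intersection has a randomized streaming algorithm that returns a $(1-\eps)$-approximation with probability at least $1-1/n$, using
\[
O\big(\eps^{-1}\sqrt{\log_D n}\big)\ \text{passes}\qquad\text{and}\qquad O\big(r\,(D/\eps+\log n)\sqrt{\log_D n}\big)\ \text{space}.
\]
Its running time is polynomial in $n$ and $1/\eps$.
\end{theorem}

Taking $D=\max\{2,\log n\}$ improves both the passes and the space of Quanrud's algorithm.

\begin{corollary}\label{cor:sqrt}
With probability at least $1-1/n$, a $(1-\eps)$-approximation for weighted matroid intersection can be computed in $O(\eps^{-1}\sqrt{\log n/\log\log n})$ passes and $O(r\eps^{-1}\log^{3/2}n)$ space.
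\end{corollary}

\paragraph{Consequences for Bipartite Matching.}
For bipartite matching, the best pass bounds we know of are $O(\eps^{-2})$~\cite{ALT21,BCDLST25} and $O(\eps^{-1}\log n/\log\log n)$~\cite{AG18,Ass25}; see the recent accounts in~\cite{Che26,LNNS26}. Corollary~\ref{cor:sqrt} replaces the factor $\log n/\log\log n$ by its square root. It beats both bounds whenever $1/\eps$ grows faster than $\sqrt{\log n/\log\log n}$. For example, at $\eps=\log\log n/\log n$ both earlier bounds are $O(\eps^{-2})$, and ours is $O(\eps^{-3/2})$. The best known lower bound is $\Omega(\log(1/\eps))$ passes~\cite{LNNS26}.

\subsection{Our Technique}

Both algorithms maintain a dual solution $(y_1,y_2)$. Each $y_i$ is stored only on an independent set of $\M_i$, and the other elements inherit their values through the span, as the prices do in~\cite{HK26}.

The algorithm behind Theorems~\ref{thm:linear} and~\ref{thm:const} is an auction in the line of~\cite{ALT21,HK26}. Its geometric price grid and its estimate for a single round are close to those of Terao~\cite{Ter26}. An auction that starts from zero prices may begin with a dual value $r$ times the optimum, and this is the source of the $\log r$ in his bound. We start instead from a constant-factor dual solution. This puts unjustified prices on both sides, which we remove by running the auction once in each direction, in the spirit of the forward and reverse auctions of Bertsekas, Casta\~non, and Tsaknakis~\cite{BCT93}. We also arrange each round as a greedy scan, which makes the binary searches of~\cite{HK26,Ter26} over the current solution unnecessary.

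For Theorem~\ref{thm:sqrt}, each round solves the dual problem on a small stored set. If the stored set is far from optimal, then this dual solution is violated by the optimal solution $\OPT$ in total weight about $\eps\,w(\OPT)$. We treat small and large violations by different means, and separate them at a relative size $\gamma$.
\begin{itemize}
\item For small violations we use Clarkson's reweighting~\cite{Cla95}, which Assadi~\cite{Ass25} and Quanrud~\cite{Qua24} applied to matchings and matroids. It ensures that each element is violated in only $O(\log_D n)$ rounds. Small violations therefore total $O(\gamma\log_D n)\,w(\OPT)$.
\item For large violations we use a local-ratio pass, as in~\cite{PS17,GJS23}, and a regularized dual. Large violations then force the regularized optimum to grow, and so they total $O(1/\gamma)\,w(\OPT)$.
\end{itemize}
Balancing the two terms gives $O(\eps^{-1}\sqrt{\log_D n})$ rounds.

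Regularized duals have been used for streaming matching before, most recently by Chen~\cite{Che26}, who regularizes the vertex variables. A matroid has no vertices. We therefore bend the dual constraint $y_1(e)+y_2(e)\ge w(e)$ into a strictly convex one, which also copes with all weight scales at once.

\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up the representation of dual solutions. Section~\ref{sec:auction} proves Theorems~\ref{thm:linear} and~\ref{thm:const}, and Section~\ref{sec:sqrt} proves Theorem~\ref{thm:sqrt}. Section~\ref{sec:concl} states what remains open.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation}

We refer to~\cite{Sch03} for matroid theory. The rank and span functions of $\M_i$ are $r_i$ and $\spn_i$. We fix a maximum-weight common independent set $\OPT$ and put $\opt=w(\OPT)$. For $y\in\R_+^E$ we abbreviate $\{e\in E\mid y(e)\ge\theta\}$ to $\{y\ge\theta\}$, and we write $y(S)=\sum_{e\in S}y(e)$. The coordinatewise maximum is $y\vee y'$, and $x_+=\max\{x,0\}$.

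Space is counted in words. A word holds an element or a number, and arithmetic has unit cost. Our streaming algorithms query only sets of elements that they currently hold.

We ignore all loops and assume that some element remains. One greedy pass with $O(n)$ queries finds a maximal common independent set $X_0$, and $r/2\le|X_0|\le r$. As in~\cite{HK26}, we truncate both matroids to rank $k:=2|X_0|$, which leaves $\I_1\cap\I_2$ unchanged. Thus every independent set has at most $k\le 2r$ elements.

\subsection{Basic Properties}

Let $\M=(E,\I)$ be a loopless matroid of rank at most $k$, and let $y\in\R_+^E$. The \emph{value} and the \emph{closure} of $y$ are
\[
\rho(y)=\max_{I\in\I}y(I)=\int_0^\infty\rk(\{y>\theta\})\,d\theta,\qquad
\bar y(e)=\max\{\theta\ge0\mid e\in\spn(\{y\ge\theta\})\}.
\]
The integral formula is the usual analysis of the greedy algorithm. Each level set of $\bar y$ is the span of the corresponding level set of $y$. Hence the closure is monotone and idempotent, $y\le\bar y$, and $\rho(\bar y)=\rho(y)$.

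We write $\rho_i$ for the value in $\M_i$, and the closure of a vector with subscript $i$ is always taken in $\M_i$. The \emph{cost} of a pair $y=(y_1,y_2)$ is $C(y)=\rho_1(y_1)+\rho_2(y_2)$. Since $\OPT$ is independent in both matroids,
\begin{equation}\label{eq:weak}
\bar y_1(\OPT)+\bar y_2(\OPT)\le C(y).
\end{equation}

To \emph{raise} $y(e)$ to $v$ is to replace it by $\max\{y(e),v\}$.

\begin{lemma}\label{lem:raise}
Raising $y(e)$ to $v$ increases $\rho(y)$ by exactly $(v-\bar y(e))_+$.
\end{lemma}
\begin{proof}
The rank of $\{y>\theta\}$ increases by one if $\bar y(e)\le\theta<v$, and is unchanged otherwise.
\end{proof}

We call $y$ a \emph{ledger} if its support is independent. A ledger takes $O(k)$ space and agrees with $\bar y$ on its support. For a ledger, one query decides whether $\bar y(e)\ge\theta$.

To \emph{compress} a vector $y$, run the greedy algorithm on its support in non-increasing order of $y$, and set the rejected coordinates to zero. The result is a ledger with the same closure and the same value.

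\begin{lemma}\label{lem:batch}
Let $y$ be a ledger, and let $Q$ be a set of at most $k$ elements with thresholds $\lambda(e)>0$. Scan $Q$ in non-increasing order of $\lambda$. For each $e$, test whether $\bar y(e)<\lambda(e)$ for the current $y$, and if so, possibly raise $y(e)$ to a value at least $\lambda(e)$. Then all the tests and a final compression take $O(k)$ queries.
\end{lemma}
\begin{proof}
Keep a maximal independent subset $B$ of $\{y\ge\lambda\}$, where $\lambda$ is the current threshold. The test succeeds exactly when $e\notin B$ and $B+e\in\I$. If $e$ is raised, we add it to $B$. When $\lambda$ decreases, only elements of the original support can enter $\{y\ge\lambda\}$. Each enters at most once and costs one query. The final support has at most $2k$ elements.
\end{proof}

\section{Auction with Linear Query Complexity}\label{sec:auction}

\subsection{Algorithm Description}

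Let $\Lambda=\{0\}\cup\{(1+\eps)^j\mid j\in\mathbb Z\}$. For $x\ge0$, let $\up{x}$ be the least member of $\Lambda$ that is at least $x$, so that $x\le\up x\le(1+\eps)x$.

A \emph{state} $(X,y_1,y_2)$ consists of ledgers $y_i\in\Lambda^E$ of $\M_i$, with supports $Z_i$, and a set $X\subseteq Z_1\cap Z_2$, such that
\begin{itemize}
\item[(S1)] $\max\{\bar y_1(e),\eps w(e)\}+\max\{\bar y_2(e),\eps w(e)\}\ge(1-\eps)w(e)$ for every $e\in E$, and
\item[(S2)] $y_1(e)+y_2(e)\le(1+\eps)w(e)$ for every $e\in X$.
\end{itemize}
The set $X$ is a common independent set. The \emph{surplus} of side $i$ is $\sigma_i=y_i(Z_i\setminus X)$. By~\eqref{eq:weak}, (S1), and (S2), every state satisfies
\begin{equation}\label{eq:state}
(1-3\eps)\,\opt\le C(y)\le(1+\eps)w(X)+\sigma_1+\sigma_2 .
\end{equation}
So it is enough to make both surpluses small.

The initial state comes from a threshold rule of the kind used in~\cite{FKMSZ05,Ash11}.

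\begin{lemma}\label{lem:init}
One pass with $O(n)$ queries and $O(r)$ space finds a number $\omega$ with $\omega\le\opt\le16\omega$, and a state with $X=\emptyset$ and $\sigma_1,\sigma_2\le16\omega$.
\end{lemma}
\begin{proof}
Start from $y_1=y_2=0$. Accept an element $e$ if $\bar y_i(e)<w(e)/4$ for both $i$, and in that case raise $y_1(e)$ and $y_2(e)$ to $w(e)$. We read the stream in blocks of $k$ elements and apply Lemma~\ref{lem:batch} to each block. This takes $O(n)$ queries and leaves two ledgers.

Let $A$ be the set of accepted elements. Then $Z_i\subseteq A$, and $w(Z_i)=\rho_i(y_i)\ge\frac34w(A)$ by Lemma~\ref{lem:raise}. Hence $\omega:=w(Z_1\cap Z_2)\ge w(A)/2$, and so $\rho_i(y_i)\le2\omega$. Clearly $\omega\le\opt$.

At the end, $\bar y_1+\bar y_2\ge w/4$ on all of $E$, so~\eqref{eq:weak} gives $\opt\le16\omega$. Replacing each $y_i$ by $\up{4y_i}$ yields the required state.
\end{proof}

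Algorithm~\ref{alg:round} describes a \emph{round with buyer $1$}. The buyer wants to lower all her values by one step of $\Lambda$. Where this might break (S1), she bids for the element and keeps its value, and the seller's price rises. The set $Y$ consists of $X$ and the bids made so far. For $\theta>0$, put
\[
B_\theta=\{f\in Z_1\mid y_1(f)>\theta\}\cup\{f\in Y\mid a(f)=\theta\},
\]
where $a$ is the closure of $y_1$ at the start of the round. The elements may be scanned in any order, and $y_2$ may be compressed at any time.

\begin{algorithm}[ht]
\caption{A round with buyer $1$}\label{alg:round}
$a\gets\bar y_1$;\quad $Y\gets X$ \tcp*{$a$ is stored implicitly through $y_1$}
\ForEach{$e\in E\setminus X$}{
 $\theta\gets a(e)$;\quad $\lambda(e)\gets(1-\eps)w(e)-\theta/(1+\eps)$\;
 \If{$\theta>\eps w(e)$ and $\bar y_2(e)<\lambda(e)$ and $B_\theta+e\in\I_1$\label{ln:test}}{
  $Y\gets Y+e$\;
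  Raise $y_2(e)$ to $\up{\lambda(e)+\eps w(e)}$\;
 }
}
Set $y_1(e)\gets a(e)$ for $e\in Y$, and $y_1(e)\gets y_1(e)/(1+\eps)$ for $e\notin Y$\label{ln:lower}\;
Compress $y_1$, breaking ties in favor of $Y$, and compress $y_2$\;
$X\gets Y\cap Z_2$\;
\end{algorithm}

A round with buyer $2$ is obtained by exchanging the two matroids. The full algorithm starts from the state of Lemma~\ref{lem:init} and has two phases:
\begin{enumerate}
\item While $\sigma_1>\eps\omega$, run a round with buyer $1$.
\item While $\sigma_2>\eps\omega$, run a round with buyer $2$.
\end{enumerate}
It then returns $X$.

\subsection{Key Invariants}

Fix a round with buyer $1$, and mark objects at its end with a prime. Line~\ref{ln:lower} gives
\begin{equation}\label{eq:step}
a/(1+\eps)\le\bar y_1'\le a .
\end{equation}

\begin{lemma}\label{lem:state}
The triple $(X',y_1',y_2')$ is a state, $Y\subseteq Z_1'$, and $\sigma_2'\le\sigma_2$.
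\end{lemma}
\begin{proof}
Each $B_\theta$ is independent in $\M_1$. Indeed, it starts as a subset of $Z_1$ and grows only after the test in Line~\ref{ln:test}.

Let $e\in Y$ and $\theta=a(e)$. When $y_1$ is compressed, every element scanned before $e$ either lies in $\{a>\theta\}$ or is another element of $Y$ with value $\theta$. All these elements are spanned by $B_\theta-e$, and $e$ is not. So $e$ is kept. This proves $Y\subseteq Z_1'$, and hence $X'\subseteq Z_1'\cap Z_2'$. All values remain in $\Lambda$.

To prove (S1), note that $\bar y_2$ never decreases, and consider an element $e$ with $\theta=a(e)$.
\begin{itemize}
\item If $e\in Y$, then $\bar y_1'(e)=\theta$, so (S1) persists.
\item If $\theta\le\eps w(e)$, then the first term of (S1) cannot decrease.
\item If $\bar y_2(e)\ge\lambda(e)$ when $e$ is scanned, then $\bar y_1'(e)+\bar y_2'(e)\ge(1-\eps)w(e)$ by~\eqref{eq:step}.
\item Otherwise $e\in\spn_1(B_\theta)$. Since the values lie in $\Lambda$, every element of $B_\theta$ has value at least $\theta$ after Line~\ref{ln:lower}. Hence $\bar y_1'(e)\ge\theta$, and (S1) persists.
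\end{itemize}

For (S2), the elements of $X'\cap X$ keep both of their values. If $e\in X'\setminus X$ and $\theta=a(e)$, then
\[
y_1'(e)+y_2'(e)=\theta+\up{w(e)-\theta/(1+\eps)}\le(1+\eps)w(e).
\]

Finally, $Z_2'\setminus X'=Z_2'\setminus Y\subseteq Z_2\setminus X$, and the values on this set are unchanged. Thus $\sigma_2'\le\sigma_2$.
\end{proof}

\subsection{Potential Function and Approximation Ratio}

\begin{lemma}\label{lem:drop}
A round with buyer $1$ decreases $\rho_1(y_1)-\rho_2(y_2)$ by at least $\eps\sigma_1/2$, where $\sigma_1$ is the surplus at the start of the round.
\end{lemma}
\begin{proof}
Put $\kappa=\eps/(1+\eps)\ge\eps/2$. Start from the vector $(1-\kappa)a$ and raise each $e\in Y$ to $a(e)$. The result dominates $y_1'$, so Lemma~\ref{lem:raise} gives
\[
\rho_1(y_1')\le(1-\kappa)\rho_1(y_1)+\kappa\,a(Y).
\]
Each $e\in Y\setminus X$ has $\lambda(e)>0$, and therefore $a(e)<w(e)$. By Lemma~\ref{lem:raise}, its bid increases $\rho_2(y_2)$ by at least $\eps w(e)\ge\kappa\,a(e)$. The total decrease is thus at least
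\[
\kappa\big(\rho_1(y_1)-a(Y)\big)+\kappa\,a(Y\setminus X)=\kappa\big(y_1(Z_1)-y_1(X)\big)=\kappa\sigma_1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:auction}
The algorithm stops after $O(\eps^{-2})$ rounds, and its output satisfies $w(X)\ge(1-6\eps)\,\opt$.
\end{proposition}
\begin{proof}
By (S2), every state satisfies $\rho_i(y_i)\le(1+\eps)w(X)+\sigma_i\le32\omega+\sigma_i$.

During the first phase, $\sigma_2\le16\omega$ by Lemma~\ref{lem:state}. So $\rho_1(y_1)-\rho_2(y_2)$ starts at most $16\omega$ and stays at least $-48\omega$. During the second phase, $\sigma_1\le\eps\omega$ by the same lemma with the sides exchanged. So $\rho_2(y_2)-\rho_1(y_1)$ starts at most $48\omega$ and stays at least $-33\omega$.

By Lemma~\ref{lem:drop}, each round lowers the relevant difference by more than $\eps^2\omega/2$. This bounds the number of rounds. At the end $\sigma_1,\sigma_2\le\eps\,\opt$, and~\eqref{eq:state} gives $(1+\eps)w(X)\ge(1-5\eps)\,\opt$.
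\end{proof}

\subsection{Query Complexity and Number of Passes}

In both proofs below we run the algorithm with $\eps/6$ in place of $\eps$. The approximation ratio then follows from Proposition~\ref{prop:auction}.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
We implement a round in one pass, reading the stream in blocks of $k$ elements.

An element can pass the test in Line~\ref{ln:test} only if $\eps w(e)<a(e)<w(e)$. This interval contains $O(\eps^{-1}\log(1/\eps))$ members of $\Lambda$. So a binary search with $O(\log(1/\eps))$ queries either finds $a(e)$ or shows that it lies outside the interval.

We scan the remaining elements of the block that have $\lambda(e)>0$ in non-increasing order of $\lambda$. By Lemma~\ref{lem:batch}, the tests on $\bar y_2$ and the compression of $y_2$ take $O(k)$ queries per block. The test on $B_\theta$ takes one query per element.

We store the two ledgers, one block, and $Y$ with its values. Since $Y\subseteq Z_1'$, we have $|Y|\le k$. The space is therefore $O(r)$, and the final compression of $y_1$ takes $O(k)$ queries.
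\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Only the binary searches cost more than $O(n)$ queries per round. Offline, we perform them once at the start of each phase. We then store $\min\{a(e),\up{w(e)}\}$ for every $e$ for which this number exceeds $\eps w(e)$.

By~\eqref{eq:step}, in each round this number either stays the same or is divided by $1+\eps$, and one query decides which. An element with $a(e)\le\eps w(e)$ keeps this property for the rest of the phase. The total is $O(n\log(1/\eps)+n/\eps^2)=O(n/\eps^2)$ queries.
\end{proof}

\section{Semi-Streaming Algorithm with Fewer Passes}\label{sec:sqrt}

We now prove Theorem~\ref{thm:sqrt}. If $1/\eps>n$, the space bound lets us store $E$ and apply Theorem~\ref{thm:const} in memory. So assume $1/\eps\le n$.

A preliminary pass finds $n$ and $W=\max_e w(e)\le\opt$. We discard the elements lighter than $\eps W/n$, which loses at most $\eps\,\opt$. From now on $E$, $\OPT$, and $\opt$ refer to the remaining instance. Thus $|E|\le n$ and $W/n^2\le w(e)\le W$ for all $e\in E$. We use the parameters
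\[
\ell=\big\lceil\sqrt{\log_D n}\,\big\rceil,\qquad\gamma=1/\ell,\qquad T=\lceil40\ell/\eps\rceil,\qquad\xi=W/T^2 .
\]

\subsection{Curved Covers}

Let $0<\eta\le1$. A pair $u=(u_1,u_2)$ of vectors in $\R_+^E$ \emph{$\eta$-covers} an element $e$ if
\[
u_1(e)^{1/(1+\eta)}+u_2(e)^{1/(1+\eta)}\ge w(e)^{1/(1+\eta)} .
\]
Equivalently, there is an $s\in[0,1]$ with $u_1(e)\ge s^{1+\eta}w(e)$ and $u_2(e)\ge(1-s)^{1+\eta}w(e)$. This second form, together with $s^{1+\eta}+(1-s)^{1+\eta}\ge2^{-\eta}\ge1-\eta$, gives the following.

\begin{observation}\label{obs:cover}
If $u$ $\eta$-covers $e$, then $u_1(e)+u_2(e)\ge(1-\eta)w(e)$, and $u$ also $\eta'$-covers $e$ for every $\eta'\in[\eta,1]$.
\end{observation}

For $H\subseteq E$, let $\Phi_\eta(H)$ be the minimum cost of a pair that $\eta$-covers every element of $H$. Let $\nu(H)$ be the maximum weight of a common independent subset of $H$.

\begin{lemma}\label{lem:basis}
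We have $\Phi_\eta(H)\le\nu(H)$. Moreover, some $S\subseteq H$ with $|S|\le2k$ satisfies $\Phi_\eta(S)=\Phi_\eta(H)$.
\end{lemma}
\begin{proof}
Let $P_i=\{x\in\R_+^H\mid x(A)\le r_i(A)\text{ for all }A\subseteq H\}$. By Edmonds' theorems~\cite{Edm70}, $P_i$ is the convex hull of the independent subsets of $H$ in $\M_i$, and $P_1\cap P_2$ is the convex hull of the common independent subsets of $H$.

Let $K_e\subseteq[0,w(e)]^2$ be the compact convex set of pairs of values that $\eta$-cover $e$. Put $h_e(\alpha,\beta)=\min\{\alpha b_1+\beta b_2\mid(b_1,b_2)\in K_e\}$. The minimax theorem gives
\begin{equation}\label{eq:minimax}
\Phi_\eta(H)=\max_{x_1\in P_1,\ x_2\in P_2}\ \sum_{e\in H}h_e(x_1(e),x_2(e)).
\end{equation}
Since $K_e$ contains $(w(e),0)$ and $(0,w(e))$, we have $h_e(\alpha,\beta)\le w(e)\min\{\alpha,\beta\}$. The coordinatewise minimum of $x_1$ and $x_2$ lies in $P_1\cap P_2$, so $\Phi_\eta(H)\le\nu(H)$.

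Now fix a maximizer $(x_1,x_2)$ in~\eqref{eq:minimax}. We may assume that $x_1$ and $x_2$ have the same support $H'$, because $h_e$ vanishes when one of its arguments does. Consider the polytope of all $z\in\R_+^{H'}$ whose coordinatewise product with $x_i$ lies in $P_i$ for both $i$.

As $h_e$ is positively homogeneous, the objective in~\eqref{eq:minimax} at these products is linear in $z$. It equals $\Phi_\eta(H)$ at the all-ones vector, so it is at least $\Phi_\eta(H)$ at some vertex $z$. Let $S$ be the support of $z$. Applying~\eqref{eq:minimax} to $S$ shows that $\Phi_\eta(S)\ge\Phi_\eta(H)$, and the reverse inequality is trivial.

Since $z$ is a vertex, there are $|S|$ linearly independent tight constraints $\sum_{e\in A}z(e)x_i(e)=r_i(A)$ with $A\subseteq S$. For a fixed $i$, the tight sets are closed under union and intersection by submodularity. So each of them is a union of differences of consecutive members of a maximal chain of tight sets, and the constraints of that chain span all the others. The rank increases strictly along the chain, because $z(e)x_i(e)>0$ on $S$. Thus the chain has at most $k$ nonempty members, and $|S|\le2k$.
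\end{proof}

Let $\xi'=\xi/(4n)$, and let $\mathcal U$ be the set of pairs of ledgers whose entries are multiples of $\xi'$ in $[0,W]$. Then $|\mathcal U|\le(4n^2T^2+1)^{2k}$, so $\log|\mathcal U|=O(r\log n)$. For a pair $u$ we write $\bar u=(\bar u_1,\bar u_2)$.

\begin{lemma}\label{lem:solve}
There is a procedure $\textsc{Solve}(H,\eta)$ that runs in polynomial time and $O(|H|+1)$ space. It returns a pair $u\in\mathcal U$ and a set $H'\subseteq H$ with $|H'|\le2k$, such that $\bar u$ $\eta$-covers $H$ and $C(u)\le\Phi_\eta(H')+\xi$.
\end{lemma}
\begin{proof}
The number $\Phi_\eta(H)$ is the minimum over $s\in[0,1]^H$ of the convex function
\[
\rho_1\big((s_e^{1+\eta}w(e))_{e\in H}\big)+\rho_2\big(((1-s_e)^{1+\eta}w(e))_{e\in H}\big).
\]
Two runs of the greedy algorithm give its value and a subgradient with entries in $[-2W,2W]$.

For a convex function with subgradients of norm at most $L$ on a convex set of diameter $d$, the projected subgradient method has error at most $Ld/\sqrt m$ after $m$ steps~\cite[Theorem~3.2]{Bub15}. So polynomially many steps in $O(|H|)$ space give a pair that $\eta$-covers $H$ and has cost at most $\Phi_\eta(H)+\xi'$. We round its entries up to multiples of $\xi'$, which adds at most $2n\xi'$ to the cost. Compressing both vectors gives $u$.

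To find $H'$, start from $H'=H$. While $|H'|>2k$, estimate $\Phi_\eta(H'-e)$ from above to within $\xi'$ for each $e\in H'$, and delete the element with the largest estimate. By Lemma~\ref{lem:basis}, some deletion leaves $\Phi_\eta$ unchanged, so the chosen deletion lowers it by at most $\xi'$. In total, $C(u)\le\Phi_\eta(H')+(3n+1)\xi'\le\Phi_\eta(H')+\xi$.
\end{proof}

\subsection{Algorithm Description}

The rounds are numbered $t=t_0,\dots,T$, where $t_0=8\ell$. Round $t$ has the parameter $\eta_t=8\ell/t\le1$, a stored set $H_t$, and a pair $u^t\in\mathcal U$. The elements \emph{violated} in round $t$ form the set
\[
V_t=\{e\in E\mid\bar u^t_1(e)+\bar u^t_2(e)<(1-\eta_t)w(e)\}.
\]
Note that $V_{t_0}=\emptyset$. Let $c_t(e)$ be the number of $j\le t$ with $e\in V_j$, and let $\mu_t(e)=D^{c_t(e)}$. We keep all the pairs $u^j$, so $\mu_t(e)$ can be computed when $e$ arrives. The sample size is
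\[
N=\big\lceil\delta^{-1}\ln(nT|\mathcal U|)\big\rceil,\qquad\text{where }\delta=\frac{\ln n}{DT}.
\]
Here $|\mathcal U|$ may be replaced by its upper bound above, and $N=O(rDT)$.

In each round, Algorithm~\ref{alg:sqrt} collects two sets. The set $S_t$ is a sample. The set $R_t$ arises from greedily repairing the large violations in a temporary copy $y$ of $u^t$.

\begin{algorithm}[ht]
\caption{Sampling and repair}\label{alg:sqrt}
$H_{t_0}\gets\emptyset$;\quad $u^{t_0}\gets(0,0)$\;
\For{$t\gets t_0$ \KwTo $T$}{
 $y\gets u^t$;\quad $R_t\gets\emptyset$\;
 \ForEach{$e\in E$}{
  $g(e)\gets(1-\gamma)(1-\eta_t)w(e)-\bar y_1(e)-\bar y_2(e)$\;
  \If{$g(e)>\gamma w(e)$}{
   $R_t\gets R_t+e$\;
   For $i=1,2$, raise $y_i(e)$ to $\bar y_i(e)+g(e)$ and compress $y_i$\;
  }
 }
 In the same pass, draw a set $S_t$ of $N$ independent samples from the distribution $\mu_t/\mu_t(E)$\;
 $(u^{t+1},H_{t+1})\gets\textsc{Solve}(H_t\cup R_t\cup S_t,\ \eta_{t+1})$\;
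}
\Return a $(1-\eps)$-approximate solution within $H_{T+1}$, found by Theorem~\ref{thm:const}\;
\end{algorithm}

\subsection{Useful Properties}

The first lemma is Clarkson's argument~\cite{Cla95}.

\begin{lemma}\label{lem:count}
With probability at least $1-1/n$, every element lies in at most $2\ell^2$ of the sets $V_{t_0},\dots,V_T$.
\end{lemma}
\begin{proof}
Condition on everything before round $t$. Call a pair $u\in\mathcal U$ \emph{bad} if the choice $u^{t+1}=u$ would give $\mu_t(V_{t+1})>\delta\mu_t(E)$. For a fixed bad pair, the sample $S_t$ misses the corresponding set $V_{t+1}$ with probability at most $e^{-\delta N}\le1/(nT|\mathcal U|)$.

The actual set $V_{t+1}$ is disjoint from $S_t$, by Lemma~\ref{lem:solve} and Observation~\ref{obs:cover}. By the union bound, with probability at least $1-1/n$ no $u^{t+1}$ is bad. In that case $\mu_{t+1}(E)\le(1+D\delta)\mu_t(E)$ for all $t$. Since $\mu_{t_0}(E)\le n$, we obtain
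\[
D^{c_T(e)}\le\mu_T(E)\le n\,e^{D\delta T}=n^2,
\]
and so $c_T(e)\le2\log_Dn\le2\ell^2$.
\end{proof}

Let $G_t$ be the sum of the numbers $g(e)$ over $e\in R_t$ in round $t$. The next lemma says that $G_t$ accounts for the large violations, and that covering $R_t$ costs at least $G_t$.

\begin{lemma}\label{lem:repair}
The following hold in every round $t$.
\begin{enumerate}
\item[(a)] $2G_t\ge(1-\eta_t)\,\opt-C(u^t)-2\gamma\,w(V_t\cap\OPT)$.
\item[(b)] If a pair $v$ $\eta_t$-covers $R_t$, then $C\big(\bar u^t\vee(1-\gamma)v\big)\ge C(u^t)+G_t$.
\item[(c)] $|R_t|=O(r\ell\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At the end of the pass, $C(y)=C(u^t)+2G_t$ by Lemma~\ref{lem:raise}. At that time every element satisfies
\[
\bar y_1(e)+\bar y_2(e)\ge\big((1-\gamma)(1-\eta_t)-\gamma\big)w(e)\ge(1-\eta_t-2\gamma)w(e).
\]
Since $\bar y\ge\bar u^t$, every $e\notin V_t$ even satisfies $\bar y_1(e)+\bar y_2(e)\ge(1-\eta_t)w(e)$. Now apply~\eqref{eq:weak}.

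(b) Let $z=\bar u^t\vee(1-\gamma)v$. For $e\in R_t$, let $b_i(e)$ be the value of $\bar y_i(e)$ when $e$ arrives, and put $d_i(e)=\min\{z_i(e)-b_i(e),\,g(e)\}$. By Observation~\ref{obs:cover},
\[
z_1(e)+z_2(e)\ge(1-\gamma)(1-\eta_t)w(e)=b_1(e)+b_2(e)+g(e).
\]
It follows that $d_1(e)_++d_2(e)_+\ge g(e)$.

Fix $i$. Start from $u^t_i$, and raise the elements $e\in R_t$, in order of arrival, to $b_i(e)+d_i(e)$. Since $d_i(e)\le g(e)$, this vector is at every moment dominated by the closure $\bar y_i$ held by the algorithm at the same moment. So just before $e$ is raised, its closure at $e$ is at most $b_i(e)$. By Lemma~\ref{lem:raise}, raising $e$ increases the value by at least $d_i(e)_+$.

The final vector is dominated by $z_i$. Hence $\rho_i(z_i)\ge\rho_i(u_i^t)+\sum_{e\in R_t}d_i(e)_+$. Summing over $i$ proves (b).

(c) Consider the thresholds $\theta_j=\gamma Wn^{-2}(1+\gamma)^j$, for $j\ge0$, that are at most $W$. There are $O(\ell\log n)$ of them.

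Let $e\in R_t$ and $b=b_1(e)$. Then $b+g(e)\le w(e)\le W$ and $g(e)>\gamma w(e)\ge\max\{\gamma b,\theta_0\}$. So the interval $(b,\,b+g(e)]$ contains some $\theta_j$, and raising $e$ increases $\sum_jr_1(\{y_1\ge\theta_j\})$ by at least one. This sum never decreases and is $O(k\ell\log n)$.
\end{proof}

We come to the key inequality, which is the reason for bending the constraint. Two pairs that cover $H$ cannot both be nearly optimal if one substantially exceeds the other.

\begin{lemma}\label{lem:convex}
If two pairs $u$ and $v$ both $\eta$-cover $H$, then
\[
C(u)+C(v)\ge2\Phi_\eta(H)+\frac{\eta\gamma}{2}\Big(C\big(u\vee(1-\gamma)v\big)-C(u)\Big).
\]
\end{lemma}
\begin{proof}
Let $\phi(x)=x^{1+\eta}$, and define the mean $m(a,b)=\phi\big(\frac12\phi^{-1}(a)+\frac12\phi^{-1}(b)\big)$. We first show that, for all $a,b\ge0$,
\begin{equation}\label{eq:scalar}
a+b-2m(a,b)\ge\frac{\eta\gamma}{2}\big((1-\gamma)b-a\big)_+ .
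\end{equation}
The left side is nonnegative by convexity, so we may assume $a<b$. Write $a=\phi(p)$ and $b=\phi(q)$. On $(0,q]$ we have $\phi''\ge\eta(1+\eta)q^{\eta-1}$ and $\phi'\le(1+\eta)q^\eta$. Therefore
\[
a+b-2m(a,b)\ge\frac{\eta(1+\eta)}{4}\,q^{\eta-1}(q-p)^2\ge\frac{\eta}{4(1+\eta)}\cdot\frac{(b-a)^2}{b}\ge\frac\eta8\cdot\frac{(b-a)^2}{b}.
\]
Expanding $(b-a-2\gamma b)^2\ge0$ gives $(b-a)^2/b\ge4\gamma((1-\gamma)b-a)$. This proves~\eqref{eq:scalar}.

Define $z_i(e)=m(u_i(e),v_i(e))$. The covering condition is linear in $\phi^{-1}$ of the entries, so $z$ also $\eta$-covers $H$. Hence $C(z)\ge\Phi_\eta(H)$.

Fix $i$, and let $B\in\I_i$ satisfy $z_i(B)=\rho_i(z_i)$. For $x\in\R_+^E$, define
\[
\ex(x)=\rho_i(x)-x(B)=\int_0^\infty\big(r_i(\{x>\theta\})-|B\cap\{x>\theta\}|\big)\,d\theta .
\]
The set function $A\mapsto r_i(A)-|B\cap A|$ is nonnegative and submodular, and hence subadditive. So $\ex(x)\ge0$ and $\ex(x\vee x')\le\ex(x)+\ex(x')$.

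Put $v_i'=(1-\gamma)v_i$ and $\Gamma=\sum_{e\in B}(v_i'(e)-u_i(e))_+$. On the one hand,
\[
\rho_i(u_i\vee v_i')-\rho_i(u_i)=\Gamma+\ex(u_i\vee v_i')-\ex(u_i)\le\Gamma+\ex(v_i')\le\Gamma+\ex(v_i).
\]
On the other hand, by~\eqref{eq:scalar} and $\eta\gamma/2\le1$,
\begin{align*}
\rho_i(u_i)+\rho_i(v_i)-2\rho_i(z_i)&=\ex(u_i)+\ex(v_i)+\sum_{e\in B}\big(u_i(e)+v_i(e)-2z_i(e)\big)\\
&\ge\frac{\eta\gamma}{2}\big(\Gamma+\ex(v_i)\big).
\end{align*}
Combining the two bounds and summing over $i$ proves the lemma.
\end{proof}

\subsection{Potential Function and Approximation Ratio}

The potential is the gap $\Psi_t=\opt-C(u^t)$, which starts at $\Psi_{t_0}=\opt$.

\begin{proposition}\label{prop:ratio}
With probability at least $1-1/n$, we have $\nu(H_{T+1})\ge(1-\eps)\,\opt$.
\end{proposition}
\begin{proof}
Fix a round $t$. The pair $\bar u^t$ $\eta_t$-covers $H_t$, and $\Phi_{\eta_t}(H_t)\ge C(u^t)-\xi$. This is trivial for $t=t_0$, and follows from Lemma~\ref{lem:solve} otherwise. Since $\eta_{t+1}\le\eta_t$, the pair $\bar u^{t+1}$ $\eta_t$-covers $H_t\cup R_t$ by Observation~\ref{obs:cover}.

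Apply Lemma~\ref{lem:convex} to $\bar u^t$, $\bar u^{t+1}$, and $H_t$, and then use Lemma~\ref{lem:repair}(b). As $\eta_t\gamma/2=4/t$, we obtain
\[
C(u^{t+1})\ge C(u^t)-2\xi+\frac4t\,G_t .
\]
Write $w_t=w(V_t\cap\OPT)$. Substituting Lemma~\ref{lem:repair}(a) gives
\[
\Psi_{t+1}\le\Big(1-\frac2t\Big)\Psi_t+\frac2t\big(\eta_t\,\opt+2\gamma w_t\big)+2\xi .
\]
We multiply by $t(t-1)$, and use $t\eta_t=8\ell$ and $t^2\xi\le W\le\opt$. This yields
\[
t(t-1)\Psi_{t+1}\le(t-1)(t-2)\Psi_t+18\ell\,\opt+4T\gamma\,w_t .
\]

Assume the event of Lemma~\ref{lem:count}, so that $\sum_tw_t\le2\ell^2\opt$. Summing over $t=t_0,\dots,T$, and using $t_0^2\le8\ell T$, we get
\[
T(T-1)\Psi_{T+1}\le\big(t_0^2+18\ell T+8\ell T\big)\,\opt\le34\ell T\,\opt .
\]
Since $T-1\ge39\ell/\eps$, it follows that $\Psi_{T+1}\le\frac{34}{39}\eps\,\opt$. Also $\xi\le\eps\,\opt/1600$. By Lemmas~\ref{lem:basis} and~\ref{lem:solve},
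\[
\nu(H_{T+1})\ge\Phi_{\eta_{T+1}}(H_{T+1})\ge C(u^{T+1})-\xi\ge(1-\eps)\,\opt.\qedhere
\]
\end{proof}

\subsection{Space and Number of Passes}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Discarding the light elements, Proposition~\ref{prop:ratio}, and the last line of Algorithm~\ref{alg:sqrt} each lose a factor of at most $1-\eps$. So we run the algorithm with $\eps/3$ in place of $\eps$.

Each round takes one pass. To draw the sample, we keep $N$ cells. An arriving element $e$ overwrites each cell independently, with probability $\mu_t(e)$ divided by the total $\mu_t$-weight seen so far, including $e$. The number of passes is therefore $O(T)=O(\eps^{-1}\sqrt{\log_Dn})$.

The pairs $u^j$ take $O(rT)$ space, the sample takes $O(rDT)$, and $|H_t|\le2k$. By Lemma~\ref{lem:repair}(c), $R_t$ takes $O(r\ell\log n)$. The space used by \textsc{Solve} is linear in its input. The total is $O(r(D/\eps+\log n)\ell)$, and every step takes polynomial time.
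\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Together, Theorem~\ref{thm:const} and Corollary~\ref{cor:sqrt} show that
\[
O\Big(\eps^{-1}\min\big\{\eps^{-1},\sqrt{\log n/\log\log n}\big\}\Big)
\]
passes suffice for weighted matroid intersection in the semi-streaming model.

The natural target is $O(1/\eps)$ passes with no dependence on $n$, and we have not reached it. Theorem~\ref{thm:sqrt} gives this bound only when $D=n^{\Omega(1)}$, which is more than semi-streaming space in general. We do not know whether $o(\eps^{-2})$ passes, independent of $n$, are possible even for bipartite matching.

Two further questions remain. One is whether Theorem~\ref{thm:sqrt} can be derandomized. The other is whether the bound of Theorem~\ref{thm:linear} can be lowered to $\tilde O(n/\eps)$, which would match what is known for rank queries.

\end{document}
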